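\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathscr H^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdel}{{\boldsymbol\delta}}
\newcommand{\head}[1]{\medskip\noindent{\bf\itshape #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title[Unilateral Ambrosio-Tortorelli flow]{Energy identity and uniqueness for the unilateral gradient flow of the Ambrosio-Tortorelli functional}
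\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babadjian and Millot constructed a gradient flow with irreversible phase field for a modified Ambrosio-Tortorelli functional, whose surface term has a growth exponent $p$ larger than the dimension $N$, and proved an energy inequality. We treat all $p\ge2$, hence the original functional, on Lipschitz domains of any dimension. We show that the flow is continuous in the energy space and satisfies the energy identity at all times. For $p=2$ it obeys Griffith's criterion, and it is unique if the initial displacement lies in $W^{1,q}$ for some $q>N$. For initial displacements with H\"older exponent larger than $1/2$, we also identify the Mumford-Shah limit and prove convergence of the energies.
\end{abstract}

\maketitle

\section{Introduction}

In a phase field model, the unknown crack of a free discontinuity problem is replaced by a function $\rho$ with values in $[0,1]$, which is small near the crack. For the Mumford-Shah energy, the standard model is due to {\sc Ambrosio \& Tortorelli} \cite{AT}. It is the case $p=2$ of
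$$\E(u,\rho)=\frac12\int_\Om(\eta+\rho^2)|\nabla u|^2\,dx+\frac\beta2\int_\Om(u-g)^2\,dx+\int_\Om\Big(\frac{\e^{p-1}}p|\nabla\rho|^p+\frac{c_p}\e|1-\rho|^p\Big)dx\,,$$
where $\Om\subset\RR^N$, the parameters $\e,\eta>0$ are small, and $c_p$ is a normalizing constant. Cracks do not heal, so an evolution for this energy should keep $\rho$ non-increasing in time. Quasi-static evolutions under this constraint were studied by {\sc Giacomini} \cite{G}. A parabolic counterpart was introduced by {\sc Babadjian \& Millot} \cite{BM}, as a regularization of the Mumford-Shah minimizing movements of \cite{CD}. It leads to the system
\begin{equation}\label{system}
\begin{cases}
u'=\dv\big((\eta+\rho^2)\nabla u\big)-\beta(u-g)\ \text{ with the Neumann condition},\\
t\mapsto\rho(t)\text{ is non-increasing},\\
\E(u(t),\rho(t))\le\E(u(t),\hat\rho)\ \text{ for all }\hat\rho\le\rho(t).
\end{cases}
\end{equation}

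The existence theorem \cite[Theorem 4.1]{BM} assumes a $C^{1,1}$ boundary and $p>N$. The latter makes the obstacles of the time-discrete problems converge uniformly, but it excludes the original functional. The theorem gives continuity in the energy space outside a countable set of times, and, for almost every $s$, the inequality ``$\le$'' in
\begin{equation}\label{identity}
\E(u(t),\rho(t))+\int_s^t\|u'(r)\|_{L^2}^2\,dr=\E(u(s),\rho(s))\,,\qquad 0\le s\le t\,.
\end{equation}
Equality, which amounts to Griffith's criterion, is left open in \cite{BM}, where the surface energy is expected to jump. No uniqueness result is given. As $\e\to0$, \cite[Theorem 5.1]{BM} provides a generalized heat equation and an energy inequality involving a growing crack. The optimality of that inequality and the convergence of the energies are stated as open problems.

The later works known to us concern neighbouring models. The unconstrained flow, in which $\rho$ also solves a parabolic equation, was studied in \cite{FP,Co} and recently in all dimensions by {\sc Rakovsky} \cite{R}, who proves existence, regularity, and uniqueness in the class $\nabla u\in L^{N+2}$. Under irreversibility, energy identities are known when a viscosity acts on $\rho$ \cite{ABN} or on $\nabla u$ \cite{LRTT}. {\sc Akagi \& Sato} \cite{AS} prove well-posedness for the law of $\rho$ alone, with a given source in place of the coupling term.

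\smallskip
Our first main result (Theorem \ref{main}) holds for all $p\ge2$, all $N\geq 2$ and all bounded Lipschitz domains. It states that minimizing movements exist, solve \eqref{system}, are continuous in $H^1\times W^{1,p}$, and satisfy \eqref{identity} for all $s\le t$. In particular the expected jumps do not occur. The identity and the continuity are new also for $p>N$.

Two ingredients remove the condition $p>N$. The minimality of $\rho$ passes to the limit by a truncation argument familiar from damage models \cite{G,TM}. The main point is then that \emph{every} solution of \eqref{system} satisfies the inequality ``$\ge$'' in \eqref{identity}. Since the coefficient $\eta+\rho^2$ decreases in time, $u$ obeys a local energy inequality. This turns the De Giorgi-Nash theorem into a Morrey estimate on $\nabla u(t)$ at each fixed $t>0$, which controls the coupling between the increments of $u$ and $\rho$. The passage from H\"older continuity to Morrey estimates was used for critical points in \cite{BMR}, and in space-time form in \cite{R}.

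Our second main result (Theorem \ref{unique}) concerns $p=2$. For $t>0$ the derivatives $u'$ and $\rho'$ are locally bounded, and Griffith's criterion holds at almost every time. The flow is unique when $\nabla u_0$ satisfies a Morrey condition, for instance when $u_0\in W^{1,q}(\Om)$ with $q>N$. For arbitrary data, flows cannot branch at a positive time. The final step is a relative energy estimate, in the spirit of the uniqueness theory for convex rate-independent systems \cite{MR}.

Our third result (Theorem \ref{limit}) answers the questions of \cite{BM} on the limit $\e\to0$ when $\partial\Om$ is $C^2$ and $u_0\in H^1\cap C^{0,\alpha}$ with $\alpha>1/2$. No crack appears, the limit is the classical heat flow, and the bulk energy, the surface energy and the dissipation converge separately. For minimizing movements of the Mumford-Shah functional itself and data with bounded Laplacian, agreement with the heat flow was proved by calibration in \cite{ABD}; see also \cite{CGP} on the absence of crack initiation.

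Two questions are not settled here. We do not prove uniqueness for $p>2$ or from an arbitrary $u_0\in H^1(\Om)$. We also do not prove convergence of the energies as $\e\to0$ for rougher data, which may create cracks.

\smallskip
Section \ref{sec2} fixes the notation and recalls known results. Section \ref{sec3} defines the scheme and the notion of solution. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} prove the three theorems in turn. An appendix contains a trace inequality used throughout.

\section{Preliminaries}\label{sec2}

\noindent{\bf\itshape Notations.}
The set $\Om\subset\RR^N$, $N\ge2$, is open and bounded with Lipschitz boundary, and $\Om_r(x):=\Om\cap B_r(x)$. Function spaces and integrals with no indicated domain are over $\Om$. We write $\|\cdot\|_q$ for the $L^q$-norm and $\|\cdot\|:=\|\cdot\|_2$. The bracket $\la\cdot,\cdot\ra$ is the scalar product of $L^2$ or the duality between $(H^1)^*$ and $H^1$. We set $T_ks:=(-k)\vee(s\wedge k)$. Constants $c,C>0$ may depend on the data, on the evolution and time interval under consideration, and, except in Section \ref{sec6}, on $\e$ and $\eta$.

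A function $u\in H^1$ satisfies the \emph{Morrey condition} if, for some $\gamma\in(0,1)$ and $\Lambda>0$,
\begin{equation}\label{M}\tag{M}
\int_{\Om_r(x)}|\nabla u|^2\le\Lambda r^{N-2+2\gamma}\qquad\text{for all }x\in\overline\Om,\ 0<r\le1\,.
\end{equation}
This holds if $u\in W^{1,q}$ with $q>N$. By Morrey's lemma it implies $u\in C^{0,\gamma}(\overline\Om)$.

\head{The functionals.}
Fix $p\ge2$, $\beta\ge0$, $g\in L^\infty$, $\e>0$, $\eta\in(0,1)$, and set $c_p:=(p/2)^{p'}/p'$ with $p'=p/(p-1)$. We write $\E=\B+\Sf$, where
$$\B(u,\rho):=\frac12\int(\eta+\rho^2)|\nabla u|^2+\frac\beta2\|u-g\|^2,\qquad \Sf(\rho):=\int\Big(\frac{\e^{p-1}}p|\nabla\rho|^p+\frac{c_p}\e|1-\rho|^p\Big).$$
The state space is $X:=\{(u,\rho)\in H^1\times W^{1,p}:0\le\rho\le1\}$. We always put $a:=\eta+\rho^2\in[\eta,2]$, with the same decorations as $\rho$. If a bounded sequence in $X$ converges weakly, then $\rho_n\to\rho$ in measure and $\rho_n\nabla u_n\wto\rho\nabla u$ in $L^2$. Hence $\B$ and $\Sf$ are weakly lower semicontinuous on $X$.

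Let $\F(u):=\frac12\|\nabla u\|^2+\frac\beta2\|u-g\|^2$. For functions $u$ in $SBV$, $\nabla u$ is the approximate gradient and $J_u$ the jump set \cite{AFP}. The next result is from \cite{AT} for $p=2$. The proof in \cite[Section 5.1]{BM}, by Young's inequality and the coarea formula, covers every $p\geq2$.

\begin{lemma}\label{AT}
Let $\e\to0$, and let $(u_\e,\rho_\e)\in X$ have bounded energy $\E_\e$, with $u_\e$ bounded in $L^\infty$. Then $\rho_\e\to1$ in $L^p$, and $\{u_\e\}$ is relatively compact in $L^2$. If $u_\e\to u$ in $L^2$, then $u\in SBV\cap L^\infty$ and $\F(u)+\HH(J_u)\le\liminf\E_\e(u_\e,\rho_\e)$.
\end{lemma}

\head{Linear parabolic equations.}
Let $a$ be measurable with $\eta\le a\le2$, and let $F$ be bounded. Let $y\in L^2(s,T;H^1)\cap C([s,T];L^2)$ be a weak solution of $y'-\dv(a\nabla y)+\beta y=F$ with the Neumann condition. We use two facts from the De Giorgi-Nash-Moser theory. After flattening the boundary and reflecting evenly, they are the interior estimates of \cite[Chapter III, \S\S8, 10]{LSU}.
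\begin{itemize}
\item[(P1)] The function $y$ is H\"older continuous on $[\tau,T]\times\overline\Om$ for each $\tau>s$. One may take $\tau=s$ if $y(s)$ is H\"older continuous.
\item[(P2)] If $F=0$, $r\le1$ and $s+r^2\le t\le T$, then $|y(t,x)|^2\le Cr^{-N-2}\int_{t-r^2}^t\int_{\Om_r(x)}y^2$, with $C=C(\Om,\eta)$.
\end{itemize}
We also use Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}. If $\lambda>1$ and a non-increasing function $\Phi\ge0$ satisfies $(l-k)^{2\lambda}\Phi(l)\le A^{2\lambda}\Phi(k)^\lambda$ for all $l>k\ge0$, then
\begin{equation}\label{stamp}
\Phi(d)=0\quad\text{for}\quad d=C_\lambda A\,\Phi(0)^{(\lambda-1)/(2\lambda)}.
\end{equation}

\section{Unilateral minimizing movements}\label{sec3}

\subsection{Stable pairs}

We call $(u,\rho)\in X$ \emph{stable} if $\E(u,\rho)\le\E(u,\hat\rho)$ for all $\hat\rho\in W^{1,p}$ with $\hat\rho\le\rho$. By truncation it suffices to consider $\hat\rho\ge0$. The initial data of \cite{BM}, where $\rho_0$ minimizes $\E(u_0,\cdot)$, are stable.

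\begin{lemma}\label{stable}
{\rm(i)} If $(u,\rho)$ is stable and $0\le\hat\rho\le\rho$, then
\begin{equation}\label{convex}
\E(u,\rho)+c\|\rho-\hat\rho\|_{W^{1,p}}^p\le\E(u,\hat\rho)\,,\qquad\frac12\int(\rho^2-\hat\rho^2)|\nabla u|^2\le\Sf(\hat\rho)-\Sf(\rho)\,.
\end{equation}
{\rm(ii)} A weak $H^1\times W^{1,p}$-limit of a sequence of stable pairs is stable.
\end{lemma}

\begin{proof}
The second inequality in \eqref{convex} is the definition. For the first, compare $\rho$ with $(\rho+\hat\rho)/2$, and use the convexity of $\B(u,\cdot)$ and Clarkson's inequality for $\Sf$.

For (ii), let stable pairs $(u_n,\rho_n)$ converge weakly to $(u,\rho)$. Given $0\le\hat\rho\le\rho$ and $\theta>0$, set $\hat\rho_\theta:=(\hat\rho-\theta)^+$ and $A_n:=\{\rho_n\ge\hat\rho_\theta\}$. The complement of $A_n$ lies in $\{\rho_n<\rho-\theta\}$, so its measure tends to $0$. Comparing $\rho_n$ with $\rho_n\wedge\hat\rho_\theta$ gives
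$$\frac12\int(\rho_n^2-\hat\rho_\theta^2)^+|\nabla u_n|^2+\int_{A_n}\Big(\frac{\e^{p-1}}p|\nabla\rho_n|^p+\frac{c_p}\e|1-\rho_n|^p\Big)\le\Sf(\hat\rho_\theta)\,.$$
The weights $(\rho_n^2-\hat\rho_\theta^2)^+$ and $\chi_{A_n}$ converge boundedly in measure. Lower semicontinuity therefore yields $\E(u,\rho)\le\E(u,\hat\rho_\theta)$. Now let $\theta\to0$.
\end{proof}

\subsection{The discrete scheme and the limit problem}

We use the scheme of \cite{BM}. A partition is a sequence $\bdel=\{\delta^i\}_{i\ge1}$ of positive time steps with infinite sum. We set $|\bdel|:=\sup_i\delta^i$ and $t^i:=\delta^1+\dots+\delta^i$, with $t^0:=0$. Starting from a stable pair $(u^0,\rho^0)=(u_0,\rho_0)$, choose
\begin{equation}\label{scheme}
(u^i,\rho^i)\in\operatorname{argmin}\Big\{\E(u,\rho)+\frac1{2\delta^i}\|u-u^{i-1}\|^2:\ (u,\rho)\in H^1\times W^{1,p},\ \rho\le\rho^{i-1}\Big\}.
\end{equation}
By truncation and the direct method, minimizers exist and belong to $X$. They are stable. The \emph{discrete trajectory} equals $(u_0,\rho_0)$ at $t=0$ and $(u^i,\rho^i)$ on $(t^{i-1},t^i]$. A \emph{unilateral minimizing movement} is a pointwise-in-time $L^2\times L^p$-limit of discrete trajectories with $|\bdel|\to0$.

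\begin{definition}\label{def}
A \emph{stable evolution} is a map $(u,\rho):[0,\infty)\to X$, bounded in $H^1\times W^{1,p}$ on bounded intervals, with the following properties:
\begin{itemize}
\item[(a)] $\rho$ is non-increasing, and $(u(t),\rho(t))$ is stable for every $t\ge0$;
\item[(b)] $u:[0,\infty)\to L^2$ is continuous, $u\in H^1(0,T;L^2)$ for all $T$, and for a.e.\ $t$,
\begin{equation}\label{heat}
\la u',\psi\ra+\int a\nabla u\cdot\nabla\psi+\beta\la u-g,\psi\ra=0\qquad\text{for all }\psi\in H^1.
\end{equation}
\end{itemize}
We write $\E(t)$, $\B(t)$, $\Sf(t)$ for the energies of $(u(t),\rho(t))$. A stable evolution is a \emph{unilateral gradient flow} if in addition
\begin{equation}\label{ineq}
\E(t)+\int_0^t\|u'\|^2\le\E(0)\qquad\text{for all }t\ge0\,.
\end{equation}
\end{definition}

Condition \eqref{ineq} rules out the spurious solutions of \eqref{system} described in \cite[Section 6.2]{BM}, in which $\rho$ is lowered by hand at some time.

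\section{Existence and the energy identity}\label{sec4}

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz open set, let $p\ge2$, and let $(u_0,\rho_0)\in X$ be stable.
\begin{itemize}
\item[(i)] Every unilateral gradient flow is continuous from $[0,\infty)$ to $H^1\times W^{1,p}$, and satisfies the energy identity \eqref{identity} for all $0\le s\le t$.
\item[(ii)] Let $(u_k,\rho_k)$ be discrete trajectories starting from $(u_0,\rho_0)$, with $|\bdel_k|\to0$, and let $\hat u_k$ be the piecewise affine interpolant of the $u^i_k$. There are a subsequence and a unilateral gradient flow $(u,\rho)$ such that, for every $t\ge0$,
$$(u_k(t),\rho_k(t))\to(u(t),\rho(t))\ \text{ in }H^1\times W^{1,p},\qquad \hat u_k'\to u'\ \text{ in }L^2(0,t;L^2)\,,$$
both strongly. In particular unilateral minimizing movements exist, and each of them is a unilateral gradient flow.
\end{itemize}
\end{theorem}

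We first study an arbitrary stable evolution. We prove that $u$ is continuous in $H^1$ and satisfies a Morrey estimate, and deduce the reverse of \eqref{ineq}. The discrete scheme enters only at the end.

\subsection{Time continuity and a Morrey estimate for $u$}

In this subsection and the next, $(u,\rho)$ is a stable evolution. By Definition \ref{def}, $u$ is weakly continuous in $H^1$. By monotonicity, $\rho$ has one-sided limits $\rho(t\pm)$ in $L^1$.

\begin{lemma}\label{cont}
The function $\Sf(t)$ is non-decreasing, $\B(t)$ is non-increasing, and $u:[0,\infty)\to H^1$ is continuous.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{convex}. For a.e.\ $t$ and all $s<t$, convexity and \eqref{heat} give
$$\B(s)\ge\B(u(s),\rho(t))\ge\B(t)+\la u'(t),u(t)-u(s)\ra\,.$$
Taking $s=t-h$ and letting $h\to0$, we get $\B'\le-\|u'\|^2$ in the sense of distributions. Thus $\B$ agrees a.e.\ with a non-increasing function $\B^*$.

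Fix $t_0\ge0$ and set $w(t):=u(t)-u(t_0)$. Testing \eqref{heat} with $w(t)$ gives
$$\eta\|\nabla w(t)\|^2\le-\la u'(t)+\beta(u(t)-g),w(t)\ra-\int a(t)\nabla u(t_0)\cdot\nabla w(t)\,.$$
The last integral tends to $0$ as $t\to t_0\pm$, because $a(t)\nabla u(t_0)$ converges strongly and $\nabla w(t)\wto0$. Moreover
$$\frac1h\int_{|t-t_0|<h}\|u'\|\,\|w\|\,dt\le2\int_{|t-t_0|<h}\|u'\|^2\,dt\to0\,.$$
So on each side of $t_0$ (the right side only, if $t_0=0$) there are times $t_n\to t_0$ with $\B(t_n)=\B^*(t_n)$ and $u(t_n)\to u(t_0)$ in $H^1$. Therefore $\B^*(t_0\pm)=\B(u(t_0),\rho(t_0\pm))$, and $\B^*(t_0+)\le\B(t_0)\le\B^*(t_0-)$. Since $t_0$ is arbitrary, $\B$ is non-increasing and has the same one-sided limits as $\B^*$. Consequently $\int a(t)|\nabla u(t)|^2\to\int a(t_0\pm)|\nabla u(t_0)|^2$ as $t\to t_0\pm$. Expanding the square gives $\int a(t)|\nabla w(t)|^2\to0$.
\end{proof}

\begin{lemma}\label{morrey}
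Let $0<\tau<T$. Then $u$ is bounded on $[\tau,T]\times\Om$, and $u(t)$ satisfies \eqref{M} for all $t\in[\tau,T]$, with constants independent of $t$. If $u(0)$ satisfies \eqref{M}, the same holds with $\tau=0$, and moreover
\begin{equation}\label{morreyt}
\int_{(t-r^2)^+}^t\int_{\Om_r(x)}|u'|^2\le Cr^{N-2+2\gamma}\qquad\text{for }t\le T,\ x\in\overline\Om,\ r\le1\,.
\end{equation}
\end{lemma}

\begin{proof}
By (P1), $u$ is H\"older continuous on $[\tau/2,T]\times\overline\Om$, with exponent $\gamma$ in space and $\gamma/2$ in time for some $\gamma\in(0,1)$. If $\tau=0$ we take $\gamma$ no larger than the exponent in \eqref{M} for $u(0)$. If $\tau>0$ it suffices to consider $r^2\le\tau/4$. Fix $t\in[\tau,T]$ and $x$, and let $I:=[(t-2r^2)^+,t]$. Testing \eqref{heat} with $u-u(t,x)$ times the square of a spatial cut-off gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\int_I\int_{\Om_{2r}(x)}|\nabla u|^2\le Cr^{N+2\gamma}.
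\end{equation}

Let $0\le\zeta\le1$ be supported in $\overline B_{2r}(x)$, with $\zeta=1$ on $B_r(x)$ and $|\nabla\zeta|\le1/r$. Put $e(s):=\int\zeta^2a(s)|\nabla u(s)|^2$, $F:=\beta(g-u)$ and $w_h:=u(s)-u(s-h)$. Since $a(s)\le a(s-h)$, equation \eqref{heat} gives, for a.e.\ $s$,
$$e(s)-e(s-h)\le2\int\zeta^2a\nabla u\cdot\nabla w_h=2\int\zeta^2w_h(F-u')-4\int\zeta w_h\,a\nabla u\cdot\nabla\zeta\,,$$
where $a,u,u',F$ are taken at time $s$. Divide by $h$, let $h\to0$, and use Young's inequality. In the sense of distributions,
$$e'+\int\zeta^2|u'|^2\le C\int\big(\zeta^2F^2+|\nabla\zeta|^2|\nabla u|^2\big).$$
By Lemma \ref{cont} and the monotonicity of $a$ we have $e(s+)\le e(s)\le e(s-)$. So this inequality can be integrated between any two times. By \eqref{cacc},
$$e(t)+\int_s^t\int\zeta^2|u'|^2\le e(s)+Cr^{N-2+2\gamma}\qquad\text{for all }s\in I\,.$$
If $t\ge2r^2$, then \eqref{cacc} provides $s\in(t-2r^2,t-r^2)$ with $e(s)\le Cr^{N-2+2\gamma}$. Otherwise $\tau=0$, and $s=0$ satisfies this bound by assumption.
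\end{proof}

We set $\mu_t:=(1+|\nabla u(t)|^2)\,dx$. On any interval $[\tau,T]$ as in Lemma \ref{morrey}, the trace inequalities of Lemma \ref{trace} hold for $\mu_t$, uniformly in $t$.

\subsection{The reverse energy inequality}

For $s<t$ put
$$w:=u(t)-u(s),\qquad\varphi:=\rho(s)-\rho(t)\ge0,\qquad b:=a(s)-a(t)=(\rho(s)+\rho(t))\varphi\,.$$
If \eqref{heat} holds at time $s$, expanding the quadratic functional $\B(\cdot,\rho(t))$ gives
$$\E(t)=\E(u(s),\rho(t))-\la u'(s),w\ra-\int b\nabla u(s)\cdot\nabla w+\frac12\int a(t)|\nabla w|^2+\frac\beta2\|w\|^2.$$
By the stability at time $s$, in the form \eqref{convex}, we obtain for a.e.\ $s$ and all $t>s$
\begin{equation}\label{key}
\E(s)-\E(t)+c\|\varphi\|_{W^{1,p}}^p+\frac\eta2\|\nabla w\|^2\le\la u'(s),w\ra+\int b\nabla u(s)\cdot\nabla w\,.
\end{equation}

\begin{proposition}\label{reverse}
For every stable evolution, $t\mapsto\E(t)+\int_0^t\|u'\|^2$ is non-decreasing on $[0,\infty)$.
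\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$ be non-negative, $s\in\operatorname{supp}\chi$, $t=s+h$ and $\kappa\in(0,1)$. We split the last integral in \eqref{key}. On $\{\varphi\le\kappa\}$ we have $b^2\le2\kappa b$, so \eqref{convex} gives
$$\int_{\{\varphi\le\kappa\}}b|\nabla u(s)||\nabla w|\le\frac\eta4\|\nabla w\|^2+\frac{4\kappa}\eta\big(\Sf(t)-\Sf(s)\big).$$
On $\{\varphi>\kappa\}$ we have $b\le1\le\kappa^{-p/2}f$, where $f:=\varphi^{p/2}$. Since $p\ge2$ and $\varphi\le1$, we have $\|f\|_{H^1}^2\le C\|\varphi\|_{W^{1,p}}^p$ and $\|f\|_1\le\|\varphi\|_1$. We apply \eqref{tr2} to $f$ and $\mu_s$, with $\theta$ small depending on $\kappa$:
$$\int_{\{\varphi>\kappa\}}b|\nabla u(s)||\nabla w|\le\kappa^{-p/2}\|f\|_{L^2(\mu_s)}\|\nabla w\|\le c\|\varphi\|_{W^{1,p}}^p+\frac\eta4\|\nabla w\|^2+C_\kappa\|\varphi\|_1\|\nabla w\|\,.$$
Here $c$ is the constant in \eqref{key}. Hence
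$$\E(s)-\E(s+h)\le\la u'(s),w\ra+\frac{4\kappa}\eta\big(\Sf(s+h)-\Sf(s)\big)+C_\kappa\|\nabla w\|\int\big(\rho(s)-\rho(s+h)\big).$$
Multiply by $\chi(s)/h$ and integrate in $s$. The functions $\Sf$ and $\int\rho$ are monotone and locally bounded, so their difference quotients are bounded in $L^1_{\rm loc}$. Moreover $\|\nabla w\|\to0$ uniformly in $s$ by Lemma \ref{cont}. Letting $h\to0$ and then $\kappa\to0$, we get $\int\chi'\E\,ds\le\int\chi\|u'\|^2ds$. Thus the function in the statement is non-decreasing outside a null set.

Finally, for all $s<t$ in a bounded interval, \eqref{convex} gives
\begin{equation}\label{rhocont}
\E(s)+c\|\rho(s)-\rho(t)\|_{W^{1,p}}^p\le\E(u(s),\rho(t))\le\E(t)+C\|u(t)-u(s)\|_{H^1}\,.
\end{equation}
By Lemma \ref{cont}, $\E$ has one-sided limits and $\E(t-)\le\E(t)\le\E(t+)$ everywhere. So the monotonicity holds at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
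Proposition \ref{reverse} and \eqref{ineq} give \eqref{identity}. Then $\E(t)\le\E(s)$ for $s<t$, so \eqref{rhocont} and Lemma \ref{cont} give the continuity of $\rho$ in $W^{1,p}$.
\end{proof}

\subsection{Convergence of discrete trajectories}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{Step 1.} The compactness argument is that of \cite{BM}. Write $\E_k(t):=\E(u_k(t),\rho_k(t))$. Using $(u^{i-1}_k,\rho^{i-1}_k)$ as a competitor in \eqref{scheme} gives $\E_k(t)+\frac12\int_0^t\|\hat u_k'\|^2\le\E(u_0,\rho_0)$. We apply the Arzel\`a-Ascoli theorem to $\hat u_k$, and Helly's theorem \cite[Theorem 3.2]{MM} to the monotone maps $\rho_k$. Along a subsequence,
$$u_k(t)\wto u(t)\text{ in }H^1,\quad\rho_k(t)\wto\rho(t)\text{ in }W^{1,p}\quad\text{for all }t,\qquad\hat u_k'\wto u'\text{ in }L^2(0,\infty;L^2).$$
In particular $a_k(t)\nabla u_k(t)\wto a(t)\nabla u(t)$ in $L^2$ for all $t$. The Euler-Lagrange equation for $u_k^i$ therefore passes to the limit and gives \eqref{heat}. By Lemma \ref{stable}(ii), $(u,\rho)$ is a stable evolution.

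Let $(u_k^-,\rho_k^-)$ equal $(u_k^{i-1},\rho_k^{i-1})$ on $(t_k^{i-1},t_k^i]$. Then $u_k^-(t)\wto u(t)$ in $H^1$ for all $t>0$. If $|\bdel_k|<\theta<t$, then $\rho_k(t)\le\rho_k^-(t)\le\rho_k(t-\theta)$. Hence $\rho_k^-(t)\to\rho(t)$ in $L^1$ outside a countable set of times.

\step2 Let $\psi\in C^1([0,\infty);H^1)$ and $\psi^i:=\psi(t^{i-1}_k)$. As in \cite{CD,BM}, we use $(u^{i-1}_k+\delta^i_k\psi^i,\rho^{i-1}_k)$ as a competitor. Dropping the index $k$,
\begin{multline*}
\E(u^i,\rho^i)+\frac{\|u^i-u^{i-1}\|^2}{2\delta^i}\le\E(u^{i-1},\rho^{i-1})\\
+\delta^i\Big(\int a^{i-1}\nabla u^{i-1}\cdot\nabla\psi^i+\beta\la u^{i-1}-g,\psi^i\ra+\frac12\|\psi^i\|^2\Big)+C(\delta^i)^2\|\psi^i\|_{H^1}^2.
\end{multline*}
We sum over the steps needed to reach time $t$, and pass to the limit using Step 1 and \eqref{heat}:
$$\limsup_{k\to\infty}\Big(\E_k(t)+\frac12\int_0^t\|\hat u_k'\|^2\Big)\le\E(0)+\int_0^t\Big(\frac12\|\psi\|^2-\la u',\psi\ra\Big).$$
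Letting $\psi\to u'$ in $L^2(0,t;L^2)$, the right side tends to $\E(0)-\frac12\int_0^t\|u'\|^2$. Lower semicontinuity gives \eqref{ineq}.

\step3 By part (i), $\E(0)-\frac12\int_0^t\|u'\|^2=\B(t)+\Sf(t)+\frac12\int_0^t\|u'\|^2$. Each of these three terms is lower semicontinuous, so each of their discrete counterparts converges. Uniform convexity gives the strong convergence of $\hat u_k'$ and of $\rho_k(t)$. Expanding the square gives $\int a_k(t)|\nabla u_k(t)-\nabla u(t)|^2\to0$.
\end{proof}

\section{Regularity and uniqueness for the quadratic functional}\label{sec5}

In this section $p=2$. Along a flow, we denote the derivative of $\E$ with respect to $\rho$ by $\xi(t)$:
$$\la\xi,\psi\ra:=\int\Big(\e\nabla\rho\cdot\nabla\psi+\frac1\e(\rho-1)\psi+\rho\psi|\nabla u|^2\Big).$$
For $t>0$ this is an element of $(H^1)^*$, by Lemmas \ref{morrey} and \ref{trace}. Stability implies $\la\xi(t),\psi\ra\le0$ for all $\psi\ge0$.

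\begin{theorem}\label{unique}
Let $\Om$ be a bounded Lipschitz open set, let $p=2$, and let $(u,\rho)$ be a unilateral gradient flow.
\begin{itemize}
\item[(i)] For every compact interval $J\subset(0,\infty)$ we have $(u,\rho)\in H^1(J;H^1\times H^1)$ and $u',\rho'\in L^\infty(J\times\Om)$. Griffith's criterion holds:
\begin{equation}\label{griffith}
\la\xi(t),\rho'(t)\ra=0\qquad\text{for a.e.\ }t>0\,.
\end{equation}
\item[(ii)] If $u(0)$ satisfies \eqref{M}, then $(u,\rho)$ is the only unilateral gradient flow with its initial datum. In this case the convergences in Theorem \ref{main}(ii) hold for the whole sequence.
\item[(iii)] For arbitrary initial data, two unilateral gradient flows that coincide at some time $t_0>0$ coincide at all later times.
\end{itemize}
\end{theorem}

Part (iii) follows from (ii). Indeed, a time translate of a flow is a flow by \eqref{identity}, and $u(t_0)$ satisfies \eqref{M} by Lemma \ref{morrey}. To prove (i), we differentiate the system in time and run a Moser iteration. We then estimate $u'$ and $\rho'$ near $t=0$, and prove (ii) by a relative energy argument.

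\subsection{Time derivatives}

Let $J=[\tau,T]$ be an interval as in Lemma \ref{morrey}. Then
\begin{equation}\label{form}
\|\psi\|_{L^2(\mu_t)}+\|\psi\nabla\rho(t)\|\le C\|\psi\|_{H^1}\qquad\text{for }t\in J,\ \psi\in H^1.
\end{equation}
The first term is bounded by Lemma \ref{trace}. For the second, we may assume $\psi$ bounded. The inequality $\la\xi,\rho\psi^2\ra\le0$ gives $\e\|\psi\nabla\rho\|^2\le2\e\|\psi\nabla\rho\|\,\|\nabla\psi\|+\|\psi\|^2/\e$, as required.

\begin{lemma}\label{compact}
Let $\mathcal D$ be bounded in $L^\infty$ and compact in $L^1$. For each $\theta>0$ there is $C_\theta$ such that
$$\Big|\int d\,\psi\,\nabla u(t)\cdot\nabla w\Big|\le\|\psi\|_{H^1}\big(\theta\|\nabla w\|+C_\theta\|w\|\big)\qquad\text{for }d\in\mathcal D,\ t\in J,\ \psi,w\in H^1.$$
\end{lemma}

\begin{proof}
By \eqref{tr2} and Rellich's theorem, the unit ball of $H^1$ is totally bounded for the norm $\sup_{t\in J}\|\cdot\|_{L^2(\mu_t)}$. The centres of the covering balls can be taken in $L^\infty$. For fixed $\psi\in L^\infty$, the map $(d,t)\mapsto d\psi\nabla u(t)$ is continuous from $\mathcal D\times J$ to $L^2$. Hence the fields $d\psi\nabla u(t)$ with $\|\psi\|_{H^1}\le1$ form a totally bounded subset of $L^2$. Approximate them within $\theta$ by finitely many fields in $C_c^\infty(\Om;\RR^N)$, and integrate by parts.
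\end{proof}

\begin{lemma}\label{H1}
We have $(u,\rho)\in H^1_{\rm loc}((0,\infty);H^1\times H^1)$, and \eqref{griffith} holds.
\end{lemma}

\begin{proof}
In \eqref{key} we have $\E(s)-\E(t)=\int_s^t\|u'\|^2$, and the last integral is estimated by Lemma \ref{compact}. For $s,t=s+h$ in a compact subinterval of $(0,\infty)$ we obtain
$$c\big(\|\varphi\|_{H^1}^2+\|w\|_{H^1}^2\big)\le\la u'(s),w\ra-\int_s^{t}\|u'\|^2+C\|w\|^2\le\frac12\int_s^{s+h}\big(\|u'(s)\|^2-\|u'(r)\|^2\big)dr+C\|w\|^2.$$
Multiply by $\chi(s)$, where $0\le\chi\in C_c^\infty(0,\infty)$, and integrate. By Fubini's theorem, the first term on the right contributes
$$\frac12\int\|u'(r)\|^2\int_{r-h}^r\big(\chi(r)-\chi(s)\big)\,ds\,dr\le Ch^2.$$
The second contributes at most $Ch^2$ as well. This proves the first claim.

By \eqref{form} and dominated convergence, the product of $\nabla u$ with a polynomial in $\rho$ now belongs to $H^1_{\rm loc}((0,\infty);L^2)$. It obeys the product rule at each time where $(u,\rho)$ is differentiable. Hence $\E'=-\|u'\|^2+\la\xi,\rho'\ra$ a.e.\ by \eqref{heat}, and \eqref{identity} gives \eqref{griffith}.
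\end{proof}

From now on we write $v:=u'$ and $m:=-\rho'\ge0$. Differentiating \eqref{heat}, we find $v'\in L^2_{\rm loc}((0,\infty);(H^1)^*)$ and
\begin{equation}\label{veq}
\la v',\psi\ra+\int a\nabla v\cdot\nabla\psi+\beta\la v,\psi\ra=2\int\rho m\nabla u\cdot\nabla\psi\qquad\text{for all }\psi\in H^1.
\end{equation}
In particular $v$ is continuous from $(0,\infty)$ to $L^2$.

\subsection{Boundedness of the time derivatives}

The next lemma bounds $m$ by $v$ with no loss of derivatives.

\begin{lemma}\label{mv}
There is $C$ such that, for a.e.\ $t\in J$ and all $q\in[2,\infty)$,
$$\|m(t)\|_{L^q(\mu_t)}\le Cq\|v(t)\|_{L^q(\mu_t)}\,,\qquad\|m(t)\|_\infty\le C\|v(t)\|_\infty\,.$$
\end{lemma}

\begin{proof}
Fix a time $t>0$ at which $(u,\rho)$ is differentiable and \eqref{heat}, \eqref{griffith} hold. Let $\psi\in H^1\cap L^\infty$ satisfy $0\le\psi\le Lm(t)$ for some constant $L$. Then $0\ge\la\xi(t),\psi\ra\ge L\la\xi(t),m(t)\ra=0$. So the non-positive function $s\mapsto\la\xi(s),\psi\ra$ has a maximum at $s=t$, and its derivative vanishes there:
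\begin{equation}\label{meq}
\int\Big(\e\nabla m\cdot\nabla\psi+\frac1\e m\psi+m\psi|\nabla u|^2\Big)=2\int\rho\psi\nabla u\cdot\nabla v\,.
\end{equation}
Testing \eqref{heat} with $(\rho/a)\psi\,T_kv$ gives
$$\int\rho\psi\nabla u\cdot\nabla T_kv=-\int\big(v+\beta(u-g)\big)\frac\rho a\psi\,T_kv-\int T_kv\;a\nabla u\cdot\nabla\Big(\frac\rho a\psi\Big).$$
We use $vT_kv\ge0$ and the boundedness of $u-g$, and let $k\to\infty$. Then \eqref{meq} yields
\begin{equation}\label{mineq}
\int\big(\nabla m\cdot\nabla\psi+m\psi\big)\le C\int|v|\,(1+|\nabla u|)\big(\psi+|\nabla\psi|+\psi|\nabla\rho|\big).
\end{equation}

Take first $\psi=n^{q-1}$ with $n:=m\wedge K$, and put $f:=n^{q/2}$. The left side of \eqref{mineq} is at least $q^{-1}\|f\|_{H^1}^2$. We have $\psi=n^{q/2-1}f$ and $|\nabla\psi|\le2n^{q/2-1}|\nabla f|$. By \eqref{form}, the right side is at most $C\|vn^{q/2-1}\|_{L^2(\mu_t)}\|f\|_{H^1}$. Therefore
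$$\|n\|_{L^q(\mu_t)}^q\le C\|f\|_{H^1}^2\le Cq^2\|v\|_{L^q(\mu_t)}^2\|n\|_{L^q(\mu_t)}^{q-2}\,.$$
The first estimate follows as $K\to\infty$.

Next take $\psi=(m-k)^+\wedge K$ with $k\geq0$. Then \eqref{mineq} and \eqref{form} give $\|\psi\|_{H^1}\le C\|v\|_\infty\,\mu_t(\{m>k\})^{1/2}$. By \eqref{tr1}, for $l>k$,
$$(l-k)^{2\lambda}\mu_t(\{m>l\})\le C\|v\|_\infty^{2\lambda}\,\mu_t(\{m>k\})^\lambda.$$
The second estimate follows from \eqref{stamp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}(i)]
By Lemmas \ref{H1} and \ref{mv}, it remains to bound $v$. Let $\tau>0$ and, for $\tau\le s<T$, let $I_q(s):=\int_s^T\int|v|^q\,d\mu_t\,dt$. By Lemma \ref{H1} and \eqref{form}, $I_2(\tau)<\infty$.

Assume $I_q(s)<\infty$ for some $q\ge2$. For $z\in\RR$ set
$$Y(z):=z(|z|\wedge K)^{q-2},\qquad G(z):=z(|z|\wedge K)^{q/2-1},\qquad\Psi(z):=\int_0^zY\,.$$
Then $G^2/q\le\Psi\le G^2/2$, $(G')^2\le q^2Y'$ and $Y'(z)\le q|z|^{q-2}$. Testing \eqref{veq} with $Y(v)$, and using H\"older's inequality and Lemma \ref{mv}, we get
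$$\frac d{dt}\int\Psi(v)+\frac\eta2\int Y'(v)|\nabla v|^2\le Cq\int m^2|v|^{q-2}d\mu_t\le Cq^3\int|v|^qd\mu_t\,.$$
Multiply by a cut-off in time, integrate, and let $K\to\infty$. For $s<s'<T$, the function $f:=|v|^{q/2}$ satisfies
$$\sup_{[s',T]}\|f\|^2+\int_{s'}^T\|f\|_{H^1}^2\,dt\le\frac{Cq^5}{s'-s}I_q(s)\,.$$
By \eqref{tr1}, $I_{\lambda q}(s')^{1/\lambda}\le Cq^5(s'-s)^{-1}I_q(s)$. Given $\tau'\in(\tau,T)$, we iterate this with $q_j=2\lambda^j$ and $s_j=\tau'-2^{-j}(\tau'-\tau)$. Since $\sum_j j/q_j<\infty$, the numbers $I_{q_j}(\tau')^{1/q_j}$ remain bounded. Hence $v\in L^\infty((\tau',T)\times\Om)$.
\end{proof}

\subsection{The initial layer}

\begin{lemma}\label{layer}
Assume that $u(0)$ satisfies \eqref{M}, and let $\gamma$ be given by Lemma \ref{morrey} on $[0,1]$. There is a function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for a.e.\ small $t>0$,
$$\|v(t)\|_\infty+\|m(t)\|_\infty\le Ct^{\gamma/2-1},\qquad\|v(t)\psi\|^2\le\frac{\omega(t)}t\|\psi\|_{H^1}^2\quad\text{for all }\psi\in H^1.$$
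\end{lemma}

\begin{proof}
\emph{Step 1.} For $0<\tau<T\le1$, the quantity
$$M:=\sup_{\tau<t\le T}(t-\tau)^{1-\gamma/2}\|v(t)\|_\infty$$
is finite by Theorem \ref{unique}(i). Fix $t\in(\tau,T]$, and set $r^2:=(t-\tau)/2$ and $Q:=(t-r^2,t)\times\Om$. Lemma \ref{mv}, applied on $[0,1]$, gives $\|m\|_{L^\infty(Q)}\le CMr^{\gamma-2}$.

Let $y$ solve the linear equation \eqref{veq} on $Q$, with the same right side and with $y(t-r^2)=0$. Let $\mu:=\mu_s\,ds$ on $Q$, so that $\mu(Q)\le CT$. Testing with $y_k:=y-T_ky$ gives
$$\sup_s\|y_k\|^2+\int_{t-r^2}^t\|y_k\|_{H^1}^2\,ds\le C\|m\|_{L^\infty(Q)}^2\,\mu(\{|y|>k\})\,.$$
By \eqref{tr1}, $(l-k)^{2\lambda}\mu(\{|y|>l\})\le C\|m\|_{L^\infty(Q)}^{2\lambda}\mu(\{|y|>k\})^\lambda$. So \eqref{stamp} gives $\|y\|_{L^\infty(Q)}\le CT^\vartheta Mr^{\gamma-2}$, with $\vartheta=(\lambda-1)/(2\lambda)>0$.

The function $v-y$ solves the homogeneous equation. By (P2) and \eqref{morreyt},
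$$\|v(t)\|_\infty\le Cr^{\gamma-2}+C\|y\|_{L^\infty(Q)}\,.$$
Hence $M\le C+CT^\vartheta M$, with $C$ independent of $\tau$ and $T$. For $T$ small this bounds $M$. Letting $\tau\to0$ and using Lemma \ref{mv}, we obtain the first estimate.

\step2 We claim that, for small $t$,
\begin{equation}\label{vmorrey}
t\int_{\Om_r(x)}v(t)^2\le Cr^{N-2+2\gamma}\quad\text{for }r\le1\,,\qquad\text{and}\qquad\lim_{t\to0}t\|v(t)\|^2=0\,.
\end{equation}
For $r^2\le t$ the inequality follows from Step 1. For a Lipschitz function $\zeta$, testing \eqref{veq} with $\zeta^2v$ gives
$$\frac d{dt}\int\zeta^2v^2\le C\int v^2|\nabla\zeta|^2+C\|m\|_\infty^2\int\zeta^2|\nabla u|^2.$$
Integrate from $s$ to $t$, average over $s\in(t/2,t)$, and use Step 1:
$$t\int\zeta^2v(t)^2\le C\int_{t/2}^t\int\big(\zeta^2+t|\nabla\zeta|^2\big)v^2+Ct^\gamma\sup_{s\le t}\int\zeta^2|\nabla u(s)|^2.$$
For $r^2>t$, a cut-off at scale $r$ and Lemma \ref{morrey} give the inequality in \eqref{vmorrey}. The choice $\zeta=1$ gives the limit.

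We can now apply \eqref{tr1} to the measure $t\,v(t)^2dx$. With H\"older's inequality it yields
$$t\|v(t)\psi\|^2\le C\big(t\|v(t)\|^2\big)^{1-1/\lambda}\|\psi\|_{H^1}^2\,,$$
which is the second estimate.
\end{proof}

\subsection{The relative energy}

\begin{proof}[Proof of Theorem \ref{unique}(ii)]
Let $(u_1,\rho_1)$ and $(u_2,\rho_2)$ be flows with the same initial datum, satisfying \eqref{M}. Fix $T>0$. Both flows satisfy \eqref{form} on $[0,T]$, and Lemma \ref{layer} with a common $\gamma$. In this proof we set
$$w:=u_1-u_2,\quad\varphi:=\rho_1-\rho_2,\quad b:=a_1-a_2=(\rho_1+\rho_2)\varphi,\quad Z:=\|w\|_{H^1}^2+\|\varphi\|_{H^1}^2\,.$$
We also set $\sigma_j:=a_j\nabla u_j$ and $\sigma:=\sigma_1-\sigma_2=a_1\nabla w+b\nabla u_2$. Then
\begin{equation}\label{weq}
\la w'+\beta w,\psi\ra+\int\sigma\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1.
\end{equation}

\step1 Define
$$H:=\frac12\int\Big(\e|\nabla\varphi|^2+\frac{\varphi^2}\e+\varphi^2|\nabla u_2|^2+a_1|\nabla w|^2+\beta w^2\Big)+\int b\nabla u_2\cdot\nabla w\,.$$
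By Lemma \ref{compact} and \eqref{form}, there is $C_0$ such that $\tilde H:=H+C_0\|w\|^2$ satisfies $cZ\le\tilde H\le CZ$ on $[0,T]$. As in Lemma \ref{H1}, $H$ is locally absolutely continuous on $(0,T]$ and the product rule applies. We use the identities
$$b'=2\rho_1\varphi'+2\varphi\rho_2'\,,\qquad\rho_1|\nabla u_1|^2-\rho_2|\nabla u_2|^2=\rho_1|\nabla w|^2+2\rho_1\nabla u_2\cdot\nabla w+\varphi|\nabla u_2|^2$$
to get
\begin{multline*}
H'=\la\xi_1-\xi_2,\varphi'\ra+\Big(\int\sigma\cdot\nabla w'+\beta\la w,w'\ra\Big)\\
-\int m_2\big(\rho_1|\nabla w|^2+2\varphi\nabla u_2\cdot\nabla w\big)+\int\nabla v_2\cdot\big(b\nabla w+\varphi^2\nabla u_2\big).
\end{multline*}
By \eqref{griffith} and stability, the first term equals $\la\xi_1,m_2\ra+\la\xi_2,m_1\ra\le0$. The second equals $-\|w'\|^2$ by \eqref{weq}. The third is at most $C\|m_2\|_\infty Z$, by $m_2\ge0$ and \eqref{form}.

\step2 In the last term we remove the derivative from $v_2$. We have
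$$b\nabla w+\varphi^2\nabla u_2=\psi_1\sigma+\psi_2\sigma_2\,,\qquad\psi_1:=\frac b{a_1}\,,\quad\psi_2:=\frac{\varphi^2}{a_2}-\frac{b^2}{a_1a_2}\,.$$
For $j=1,2$, the function $\psi_j$ is $\varphi^j$ times a smooth function of $(\rho_1,\rho_2)$. Thus $|\nabla\psi_1|\le CD$ and $|\nabla\psi_2|\le C|\varphi|D$, where $D:=|\nabla\varphi|+|\varphi|(|\nabla\rho_1|+|\nabla\rho_2|)$. By \eqref{form},
$$\|D\|^2+\|\sigma\|^2+\|\varphi\sigma_2\|^2\le CZ\,.$$
Since $v_2\in H^1\cap L^\infty$, we may test \eqref{weq} with $v_2\psi_1$, and the equation of $u_2$ with $v_2\psi_2$:
\begin{align*}
\int\psi_1\sigma\cdot\nabla v_2&=-\la w'+\beta w,v_2\psi_1\ra-\int v_2\sigma\cdot\nabla\psi_1\le C\|v_2\varphi\|\big(\|w'\|+\|w\|\big)+C\|v_2\|_\infty Z\,,\\
\int\psi_2\sigma_2\cdot\nabla v_2&=-\la v_2+\beta(u_2-g),v_2\psi_2\ra-\int v_2\sigma_2\cdot\nabla\psi_2\le C\|v_2\varphi\|^2+C\|v_2\|_\infty Z\,.
\end{align*}
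The terms containing $\|w'\|$, including the derivative of $C_0\|w\|^2$, are absorbed by $-\|w'\|^2$. We obtain
$$\tilde H'\le C\big(1+\|v_2\|_\infty+\|m_2\|_\infty\big)Z+C\|v_2\varphi\|^2\le L(t)\tilde H\,.$$
Here $L$ is locally bounded on $(0,T]$ by part (i), and $tL(t)\to0$ as $t\to0$ by Lemma \ref{layer}. In particular $t^{-\gamma/4}\tilde H(t)$ is non-increasing on some interval $(0,t_1)$.

\step3 By Lemma \ref{layer}, $\|\varphi(t)\|_\infty\le\int_0^t(\|m_1\|_\infty+\|m_2\|_\infty)\le Ct^{\gamma/2}$ for small $t$. Since $\xi_j\le0$, we have $|\la\xi_j,\varphi\ra|\le|\la\xi_j,1\ra|\,\|\varphi\|_\infty\le C\|\varphi\|_\infty$. Therefore
$$\e\|\nabla\varphi\|^2+\frac1\e\|\varphi\|^2=\la\xi_1-\xi_2,\varphi\ra-\int\varphi\big(\rho_1|\nabla u_1|^2-\rho_2|\nabla u_2|^2\big)\le Ct^{\gamma/2}.$$
Testing \eqref{weq} with $w$ gives $\|w(t)\|^2+\eta\int_0^t\|\nabla w\|^2\le C\int_0^t\|\varphi\|_\infty^2\le Ct^{1+\gamma}$. Hence $\int_0^t\tilde H\le Ct^{1+\gamma/2}$, and $\liminf_{t\to0}t^{-\gamma/4}\tilde H(t)=0$. By Step 2, $\tilde H$ vanishes on $(0,t_1)$. By Gronwall's lemma it vanishes on $[0,T]$.
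\end{proof}

\section{Convergence of the energies in the Mumford-Shah limit}\label{sec6}

We return to general $p\ge2$, take $\eta=\eta_\e\to0$, and indicate the dependence on $\e$ by a subscript. Given $u_0\in H^1$, let $U$ be the solution of the Neumann problem
$$U'=\Delta U-\beta(U-g)\,,\qquad\partial_\nu U=0\,,\qquad U(0)=u_0\,.$$
It satisfies $\F(U(t))+\int_0^t\|U'\|^2=\F(u_0)$ and $t\|U'(t)\|^2\le C$.

\begin{theorem}\label{limit}
Assume that $\partial\Om$ is of class $C^2$, and that $u_0\in H^1\cap C^{0,\alpha}(\overline\Om)$ with $\alpha>1/2$. Let $\rho_0^\e$ minimize $\E_\e(u_0,\cdot)$, and let $(u_\e,\rho_\e)$ be any unilateral gradient flow starting from $(u_0,\rho_0^\e)$. Then, for every $t\ge0$, as $\e\to0$,
$$u_\e(t)\to U(t)\text{ in }L^2,\qquad\B_\e(t)\to\F(U(t))\,,\qquad\Sf_\e(t)\to0\,,\qquad u_\e'\to U'\text{ in }L^2(0,t;L^2)\,.$$
\end{theorem}

For such data, the cracks $\Gamma(t)$ of \cite[Theorem 5.1]{BM} are therefore $\HH$-negligible, and the energy inequality there is an equality. The proof combines the limit problem of \cite{BM} with a weak-strong uniqueness principle.

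\subsection{The limit problem}

We recall the part of \cite[Section 5]{BM} that we need, with a short proof valid for all $p\ge2$.

\begin{lemma}\label{limitpb}
Along a subsequence, $u_\e(t)\to u(t)$ in $L^2$ for all $t$, and $u_\e'\wto u'$ in $L^2(0,\infty;L^2)$. For all $t$ we have $u(t)\in SBV\cap L^\infty$,
\begin{gather}
\F(u(t))+\HH(J_{u(t)})+\int_0^t\|u'\|^2\le\F(u_0)\,,\label{limineq}\\
\int a_\e(t)\nabla u_\e(t)\cdot\nabla\psi\to\int\nabla u(t)\cdot\nabla\psi\qquad\text{for all }\psi\in H^1.\label{flux}
\end{gather}
Moreover $u$ satisfies \eqref{heat} with $a=1$, for a.e.\ $t$.
\end{lemma}

\begin{proof}
We have $\E_\e(0)\le\E_\e(u_0,1)\to\F(u_0)$. The maximum principle gives $|u_\e|\le\|u_0\|_\infty\vee\|g\|_\infty$. The compactness and \eqref{limineq} follow from \eqref{ineq}, Lemma \ref{AT} and the Arzel\`a-Ascoli theorem.

Let $\psi\in C^1(\overline\Om)$, and let $\ell$ be a limit point of the left side of \eqref{flux}. Apply Lemma \ref{AT} to $(u_\e(t)+s\psi,\rho_\e(t))$ and expand both sides in $s\in\RR$. The quadratic terms cancel, and we are left with
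$$\F(u(t))+s\int\nabla u(t)\cdot\nabla\psi\le\F(u_0)+s\ell\qquad\text{for all }s\in\RR\,.$$
This identifies $\ell$, and \eqref{flux} follows by density. The equation then passes to the limit by dominated convergence.
\end{proof}

\subsection{Weak-strong uniqueness}

We may assume $\alpha<1$. Write $U=U_*+e^{t(\Delta-\beta)}(u_0-U_*)$, where $U_*$ is a stationary solution; it lies in $W^{2,q}$ for all $q<\infty$ and has bounded Laplacian. The Neumann heat semigroup is analytic on $C(\overline\Om)$, with $C^{0,\alpha}$ as its interpolation space of order $\alpha/2$. Its standard smoothing estimates \cite[Section 3.1.5]{Lu} give, on bounded time intervals,
\begin{equation}\label{Ubounds}
\|\nabla\partial_t^kU(t)\|_\infty\le Ct^{(\alpha-1)/2-k},\qquad\|\Delta\partial_t^kU(t)\|_\infty\le Ct^{\alpha/2-1-k}\qquad(k=0,1).
\end{equation}

\begin{proposition}\label{weakstrong}
The limit in Lemma \ref{limitpb} is $u=U$.
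\end{proposition}

\begin{proof}
\emph{Step 1.} Let $z\in SBV\cap L^\infty$ with $\nabla z\in L^2$. Let $f\in W^{2,q}$, $q>N$, with $\partial_\nu f=0$ and $\Delta f\in L^\infty$. By the Gauss-Green formula,
$$P(z,f):=-\int\big(z\Delta f+\nabla z\cdot\nabla f\big)=\int_{J_z}(z^+-z^-)\nabla f\cdot\nu_z\,d\HH.$$
Given $l>0$, use the second expression for $T_lz$ and the first for $z-T_lz$. This gives
\begin{equation}\label{P}
|P(z,f)|\le2l\|\nabla f\|_\infty\HH(J_z)+\frac1l\big(\|\Delta f\|_\infty\|z\|^2+\|\nabla f\|_\infty\|z\|\,\|\nabla z\|\big).
\end{equation}

\step2 Let $z:=u-U$, so that $J_{z(t)}=J_{u(t)}$ for $t>0$. Expanding $\F$ and using the equation of $U$,
$$\F(u)-\F(U)=\frac12\|\nabla z\|^2+\frac\beta2\|z\|^2-P(z,U)-\la z,U'\ra\,.$$
We have $U''=\Delta U'-\beta U'$. Testing the equations of $u$ and $U$ with $U'$, we get
$$\frac d{dt}\la z,U'\ra=\la z',U'\ra-P(z,U')-\int\big(\nabla z\cdot\nabla U'+\beta zU'\big)=2\la z',U'\ra-P(z,U')\,.$$
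Moreover $\la z,U'\ra\to0$ as $t\to0$, because $\|z(t)\|=o(t^{1/2})$. We subtract the energy identity of $U$ from \eqref{limineq}, and use $\|u'\|^2-\|U'\|^2=\|z'\|^2+2\la z',U'\ra$. The result is
\begin{multline}\label{rel}
R(t):=\frac12\|\nabla z(t)\|^2+\HH(J_{z(t)})+\int_0^t\|z'\|^2\\
\le|P(z(t),U(t))|+\int_0^t|P(z(s),U'(s))|\,ds\,.
\end{multline}
By \eqref{limineq}, $R$ is locally bounded.

\step3 Suppose that $z\not\equiv0$, and let $t_1\ge0$ be the largest time such that $z=0$ on $[0,t_1]$. For $s=t_1+r$ with $0<r\le1$ we have $\|z(s)\|^2\le rR(s)$. Apply \eqref{P} with $l=r^{1/4}$, and use \eqref{Ubounds} with $s\ge r$:
$$|P(z(s),\partial_t^kU(s))|\le Cr^{\vartheta-k}R(s)\qquad(k=0,1),\qquad\vartheta:=\frac\alpha2-\frac14>0\,.$$
Then \eqref{rel} gives $\sup_{(t_1,t_1+r]}R\le Cr^\vartheta\sup_{(t_1,t_1+r]}R$. So $R$, and hence $z$, vanishes on a right neighbourhood of $t_1$. This contradicts the choice of $t_1$.
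\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Proposition \ref{weakstrong}, the convergences in Lemma \ref{limitpb} hold for the whole family, with $u=U$. At each time, \eqref{flux} gives
$$\int a_\e|\nabla u_\e|^2\ge2\int a_\e\nabla u_\e\cdot\nabla U-\int a_\e|\nabla U|^2\to\|\nabla U\|^2.$$
Hence $\liminf\B_\e(t)\ge\F(U(t))$. We also have $\Sf_\e(t)\ge0$ and $\liminf\int_0^t\|u_\e'\|^2\ge\int_0^t\|U'\|^2$. On the other hand,
$$\limsup_{\e\to0}\Big(\B_\e(t)+\Sf_\e(t)+\int_0^t\|u_\e'\|^2\Big)\le\F(u_0)=\F(U(t))+\int_0^t\|U'\|^2.$$
So each of the three terms converges to its lower bound, which proves the theorem.
\end{proof}

\appendix
\section{A trace inequality}

The following is a simple form of the trace inequalities of Adams and Maz'ya \cite{Ma}.

\begin{lemma}\label{trace}
Let $\mu\ll dx$ be a non-negative measure on $\Om$ with $\mu(\Om_r(x))\le\Lambda r^{N-2+2\gamma}$ for all $x\in\overline\Om$ and $r\le1$, where $\gamma\in(0,1)$. Set $\lambda:=1+\gamma/N$. Then, for all $\psi\in H^1$ and $\theta>0$,
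\begin{gather}
\int|\psi|^{2\lambda}d\mu\le C\|\psi\|_{H^1}^2\|\psi\|^{2\lambda-2},\label{tr1}\\
\|\psi\|_{L^2(\mu)}\le\theta\|\psi\|_{H^1}+C_\theta\|\psi\|_1\,,\label{tr2}
\end{gather}
with constants depending only on $\Om$, $\gamma$, $\Lambda$ and, in \eqref{tr2}, on $\theta$.
\end{lemma}

\begin{proof}
Extend $\psi$ to $\RR^N$ by an operator that is bounded on both $L^2$ and $H^1$. For $j\ge0$, let $\psi_j$ be the function whose value on each dyadic cube $Q$ of side $2^{-j}$ is the average of $\psi$ over $Q$. Put $d_0:=\psi_0$ and $d_j:=\psi_j-\psi_{j-1}$. Then $\psi=\sum_jd_j$ a.e., hence $\mu$-a.e. By Poincar\'e's inequality, $\|d_j\|_{L^2(\RR^N)}\le C\min\{\|\psi\|,2^{-j}\|\psi\|_{H^1}\}$. Since $d_j$ is constant on each $Q$,
\begin{align*}
\int|d_j|^{2\lambda}d\mu&\le C2^{-j(N-2+2\gamma)}\Big(\sum_Q|d_j(Q)|^2\Big)^\lambda\\
&=C2^{j(2-\gamma)}\|d_j\|_{L^2(\RR^N)}^{2\lambda}\le C2^{-j\gamma}\|\psi\|_{H^1}^2\|\psi\|^{2\lambda-2}.
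\end{align*}
Summing the $L^{2\lambda}(\mu)$-norms gives \eqref{tr1}. H\"older's and Young's inequalities then give \eqref{tr2} with $\|\psi\|$ in place of $\|\psi\|_1$. To conclude, use $\|\psi\|\le\theta'\|\psi\|_{H^1}+C_{\theta'}\|\psi\|_1$, which follows from Rellich's theorem.
\end{proof}

\end{document}
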